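\documentclass{ws-ijmpd}
\usepackage[super,compress]{cite}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sch}{\mathcal{S}}

\begin{document}

\catchline{}{}{}{}{}

\title{On bound orbits around Myers-Perry black holes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
A black hole can be fed through a disk of freely orbiting matter only if it
admits bound orbits. We determine exactly which Myers-Perry black holes do so,
in every dimension $D\geq5$, for arbitrary rotation parameters and with no
restriction on the direction of motion. In odd dimensions no timelike or null
geodesic is bound outside the horizon, and the same holds in even dimensions if
two rotation parameters vanish. In all remaining cases bound orbits exist if and
only if the mass parameter is below an explicit critical value, and there are
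then circular orbits stable in all directions. The critical mass always exceeds
the extremal one. Hence every near-extremal black hole of even dimension has
stable circular orbits, even when all its rotations are equal. We also show that
photons can be bound in every even dimension $D\geq6$, as conjectured by Igata.
\end{abstract}

\section{Introduction}
\label{introduction}

Matter that carries angular momentum usually reaches a black hole by way of an
accretion disk. It settles on stable circular orbits (SCOs) and drifts inward as
viscosity removes its angular momentum. This requires a well in the effective
potential. In $D$ dimensions the Newtonian attraction $-M/r^{D-3}$ and the
centrifugal barrier $L^2/r^2$ do not form a well once $D>4$, and neither does
the exact potential of the static black hole \cite{Tangherlini63}.

Dadhich and Shaymatov \cite{DS1,DS2} argued that rotation does not change this
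conclusion, so that disk accretion could not produce the rotating black holes of
Myers and Perry \cite{MP86}. Their evidence is the large-$r$ form of the
potential, together with its profile in $D=5,6$ for equatorial motion and a
single rotation. Equatorial circular orbits of singly rotating holes had earlier
been found unstable in Ref.~\cite{Cardoso09}. A general black hole, however,
rotates in $[(D-1)/2]$ planes, a general orbit lies in none of them, and a well
may sit close to the horizon where the asymptotic expansion says nothing.

Only in five dimensions is the full answer known. After the studies in
Refs.~\cite{Frolov03,Diemer14}, Novo \cite{Novo24} proved that no timelike or
null geodesic is bound there, whatever the two rotations. Recently Peters
\cite{Peters26} showed that the trapping of null geodesics is normally
hyperbolic in the whole subextremal range. Novo's proof relies on the radial
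potential being a cubic in $r^2$, which is special to $D=5$.

Six dimensions are known to be different. For a single rotation $a$, Igata
\cite{Igata15} found SCOs on the rotation axis when $a/M^{1/3}>1.628\ldots$, and
gave numerical evidence that the same value is the threshold for orbits off the
axis. He also exhibited bound photon orbits numerically. He attributed both to
the flattening of an ultraspinning hole into a black brane \cite{Emparan03}, and
conjectured that massive and massless particles can be stably bound in higher
even dimensions too. Ref.~\cite{DS1} regards this example as a non-generic
limiting case.

Our aim is to settle the question for the entire Myers-Perry family. It turns
out that the answer depends on the parity of $D$. The five-dimensional theorem
holds in all odd dimensions. In even dimensions there is a sharp threshold, and
bound orbits occur on an open set of parameters that borders on every extremal
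black hole. The main tool is an upper bound on the second derivative of the
effective potential, valid for all geodesics at once, which reduces the problem
to the Schwarzian derivative of a single metric function.

Sec.~\ref{sec:metric} sets out the metric and states the results.
In Sec.~\ref{sec:eff} we obtain the effective potential and the bound on its
second derivative, and in Sec.~\ref{sec:bound} we prove the results. Examples
and consequences are taken up in Sec.~\ref{sec:discussion}. Units are
geometrized.

\section{Myers-Perry rotating black hole}\label{sec:metric}

Let $D\geq5$ and $n=[(D-1)/2]$. The black hole has a mass parameter $M>0$ and
rotation parameters that we order as
\begin{equation}
0\leq a_1\leq a_2\leq\dots\leq a_n\, .
\end{equation}
We use $x=r^2$ as the radial coordinate, and a prime means $d/dx$. The direction
cosines $\mu_i$ and azimuths $\phi_i$ are collected in a unit vector
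$\nu\in\mathbb{R}^{D-1}$, with
$(\nu_{2i-1},\nu_{2i})=\mu_i(\cos\phi_i,\sin\phi_i)$. We put
\begin{equation}
\alpha_{2i-1}=\alpha_{2i}=\frac{1}{x+a_i^2}\, ,\qquad
(J_{2i-1},J_{2i})=a_i\,(-\nu_{2i},\nu_{2i-1})\, .
\end{equation}
For even $D$ there is one more component, with $\alpha_{2n+1}=1/x$ and
$J_{2n+1}=0$. We write $\langle X,Y\rangle_x=\sum_A\alpha_A(x)X_AY_A$ and
$|X|_x^2=\langle X,X\rangle_x$. For both parities the metric \cite{MP86} is then
\begin{equation}\label{metric}
ds^2=-dt^2+\sum_A\frac{d\nu_A^2}{\alpha_A}
+\frac{M}{U}\,(dt-J\cdot d\nu)^2+\frac{U}{4\Delta}\,dx^2\, ,
\end{equation}
where\footnote{For even $D$ our $\Pi$ and $\Delta$ are $r$ times the customary
ones.}
\begin{equation}
\Pi=\prod_A\alpha_A^{-1/2}\, ,\qquad u=|\nu|_x^2\, ,\qquad U=\Pi u\, ,\qquad
\Delta=\Pi-Mx\, .
\end{equation}
For every $x>0$ we have
\begin{equation}\label{Jid}
\langle\nu,J\rangle_x=0\, ,\qquad |J|_x^2=1-xu(x)\, .
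\end{equation}

The horizon $x_+$ is the largest positive root of $f(x)=M$, where $f=\Pi/x$. Now
\begin{equation}\label{fprime}
\frac{xf'}{f}=\sum_{i=1}^n\frac{x}{x+a_i^2}-
\begin{cases}1\, ,& D\ \text{odd}\, ,\\ 1/2\, ,& D\ \text{even}\, .\end{cases}
\end{equation}
If $a_1>0$ this increases through a single zero $x_*$. If $a_1=0$ it is always
positive and we set $x_*=0$. In both cases $f'>0$ for $x>x_*$. Let
$M_*=\inf f$. There is a non-degenerate horizon when $M>M_*$, and an extremal
one when $M=M_*$ and $a_1>0$. We always assume that a horizon exists, and
consider only geodesics in $x>x_+$.

To state the results we need the Schwarzian derivative of a function $g$,
\begin{equation}
\Sch_g=\left(\frac{g''}{g'}\right)'-\frac12\left(\frac{g''}{g'}\right)^2 .
\end{equation}
For even $D$ we also need the value $H$ of $U$ on the plane $\mu_1=1$ of slowest
rotation, and three functions built from it:
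\begin{equation}\label{Hdef}
H=\sqrt{x}\,\prod_{j=2}^n(x+a_j^2)\, ,\quad
\gamma=\frac{H''}{2H'}\, ,\quad \beta=1+\gamma x\, ,\quad
h=\frac{\beta H}{H'}-x\, .
\end{equation}
We shall see that for $a_2>0$ the function $\Sch_H$ has exactly one positive
zero $x_c$, and that $\gamma$ and $h$ are positive there. The critical mass is
\begin{equation}\label{Mc}
M_c=\frac{H'}{\beta^2}
\left[a_1+\sqrt{h\,(\beta+\gamma a_1^2)}\,\right]^2\Bigg|_{x=x_c} .
\end{equation}

We call a timelike or null geodesic \emph{bound} if it lies between two radii,
both outside the horizon, that its radial equation forbids. This covers orbits
that oscillate between two turning points as well as stable circular and
spherical orbits. We shall prove the following.

\begin{itemize}
\item[(i)] If $D$ is odd, or if $D$ is even and $a_1=a_2=0$, there is no bound
orbit.
\item[(ii)] If $D$ is even and $a_2>0$, bound orbits exist if and only if
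$M<M_c$. In that case the plane $\mu_1=1$ contains timelike circular orbits that
are stable under perturbations in all directions.
\item[(iii)] In case (ii), $M_c>M_*$. Thus in even dimensions every extremal
black hole, and every one sufficiently close to extremality, has SCOs.
\item[(iv)] Let $D$ be even, fix $M_0>2a_1\geq0$, and put
$M=M_0\,a_2^2\cdots a_n^2$. For all sufficiently large $a_2$ there are bound
null geodesics.
\end{itemize}

\section{Effective potential}\label{sec:eff}

\subsection{Radial equation}

Write the momentum of a particle of mass $m\geq0$ as
$p=-E\,dt+p_x\,dx+P\cdot d\nu$, where $P\in\mathbb{R}^{D-1}$ is defined up to
multiples of $\nu$. The energy $E$ and the angular momenta
$L_i=\nu_{2i-1}P_{2i}-\nu_{2i}P_{2i-1}$ are conserved.

On a surface of constant $x$ the metric (\ref{metric}) differs from its $M=0$
value by a term of rank one. In the $M=0$ metric the form $dt-J\cdot d\nu$ has
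squared norm $-xu$ by Eq.~(\ref{Jid}), and its scalar product with $p$ is
\begin{equation}
w(x)=E-\langle P,J\rangle_x=E-\sum_i\frac{a_iL_i}{x+a_i^2}\, .
\end{equation}
Inverting the metric, and using $1-Mxu/U=\Delta/\Pi$, we find that the mass
shell condition is
\begin{equation}\label{shell}
\frac{4\Delta}{U}\,p_x^2+\V(x)=\varepsilon\, ,\qquad
\varepsilon\equiv E^2-m^2\, ,
\end{equation}
with the effective potential
\begin{equation}\label{V}
\V(x)=|P|_x^2-\frac{\langle P,\nu\rangle_x^2}{u}-\frac{Mw^2}{u\Delta}\, .
\end{equation}
We regard $\V$, $U$ and $u$ as functions of $x$ at fixed $E$, $\nu$ and $P$.

Although $\nu$ and $P$ change along a geodesic, the function
\begin{equation}\label{R}
\R(y)=U(y)\,[\varepsilon-\V(y)]
=\Pi(y)\left[I_y+\frac{Mw(y)^2}{\Delta(y)}\right]
\end{equation}
does not. Here
$I_y=\langle\nu,P\rangle_y^2-|\nu|_y^2\,(|P|_y^2-\varepsilon)$. This is the
known separability of the geodesic motion \cite{Page07,FKK07}, with $I_y$ the
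classical generating function of integrals associated with confocal quadrics
\cite{Moser80}. It can be checked directly, for equal and vanishing $a_i$ as
well. Since $I_y$ is invariant under $P\to P+\lambda\nu$, its Poisson brackets
may be computed from $\{\nu_A,P_B\}=\delta_{AB}$. Form the triple
$X_y=(|\nu|_y^2,\langle\nu,P\rangle_y,|P|_y^2-\varepsilon)$. The identity
$\alpha_A(y)\alpha_A(x)=[\alpha_A(y)-\alpha_A(x)]/(x-y)$ gives
\begin{equation}
\{I_y,I_x\}=\frac{4}{x-y}\,(X_y\times X_x)\cdot(X_y-X_x)=0\, .
\end{equation}
Also $I_y$ commutes with $E$, $L_i$, $x$ and $p_x$. Hence for each fixed $y$,
$\R(y)$ commutes with $U(g^{ab}p_ap_b+m^2)=4\Delta p_x^2-\R(x)$, and so is
conserved on the mass shell.

The radial equation is therefore $U^2\dot x^2=4\Delta\R(x)$. A geodesic passing
through $x_0$ is bound when $\R(x_1)<0$ and $\R(x_2)<0$ for some
$x_+<x_1<x_0<x_2$.\footnote{No other geodesic is stably confined. If
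$\R\geq0$ on all of $(x_+,x_0]$ or of $[x_0,\infty)$, then on that interval
$\partial_E(E^2-\V)=2\dot t$ cannot vanish, because $g^{tt}<0$. It is thus
positive for a future-directed geodesic. As $E^2-\V$ is convex in $E$, an
arbitrarily small increase of $E$ makes $\R>0$ all the way to the horizon or to
infinity.} Evaluating $\nu$ and $P$ at that point of the orbit, we then have
\begin{equation}\label{well}
\V(x_0)<\min\{\V(x_1),\V(x_2)\}\, .
\end{equation}
So a bound orbit requires $\V$ to have a local minimum outside the horizon. We
may assume that $E$ and $P\cdot d\nu$ do not both vanish, since otherwise
Eq.~(\ref{shell}) forces $p=0$.

\subsection{The function $U$}

The function $u=\sum_A\alpha_A\nu_A^2$ is a sum of simple poles with
non-negative residues, so its zeros interlace with the poles. Including
degenerate cases by continuity, we get
\begin{equation}\label{Ufact}
U=\prod_{j=2}^n(x+b_j)\quad(D\ \text{odd})\, ,\qquad
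U=\frac{1}{\sqrt x}\prod_{j=1}^n(x+b_j)\quad(D\ \text{even})\, ,
\end{equation}
where the $b_j$ depend on $\nu$ and satisfy
\begin{equation}\label{box}
a_{j-1}^2\leq b_j\leq a_j^2\, ,\qquad a_0\equiv0\, .
\end{equation}
Let $\eta_j=x/(x+b_j)\in(0,1]$. For even $D$ define
\begin{equation}
T=\sum_j\eta_j-\tfrac12\, ,\qquad Q=\sum_j\eta_j^2-\tfrac12\, ,\qquad
C=\sum_j\eta_j^3-\tfrac12\, ,
\end{equation}
and for odd $D$ omit the terms $-\frac12$. Differentiating $\ln U$ three times
gives
\begin{equation}\label{TQC}
\frac{xU'}{U}=T\, ,\qquad \frac{x^2U''}{U}=T^2-Q\, ,\qquad
x^2\Sch_U=\frac{4CT-T^4-3Q^2}{2T^2}\, .
\end{equation}
Eqs.~(\ref{fprime}) and (\ref{box}) imply $T\geq xf'/f$, and clearly $Q\leq T$.
Therefore
\begin{equation}\label{Upos}
U'>0\, ,\qquad xU''/U'=T-Q/T>-1\qquad\text{for } x>x_*\, .
\end{equation}

For $x>x_*$ and $0\leq\xi\leq x$ put $s=x-\xi$ and
\begin{equation}\label{Mob}
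\widehat U_x(\xi)=U-\frac{sU'}{1+sU''/(2U')}\, ,
\end{equation}
with $U,U',U''$ evaluated at $x$. The denominator is positive by
Eq.~(\ref{Upos}). This is the M\"obius function of $\xi$ that agrees with $U$ to
second order at $\xi=x$. Differentiation at fixed $\xi$ gives
\begin{equation}\label{TK}
\partial_x\widehat U_x(\xi)=\frac{s^2\,U'}{2\,[1+sU''/(2U')]^2}\;\Sch_U(x)\, ,
\end{equation}
which is the identity behind the M\"obius version of the Tait-Kneser theorem
\cite{Ghys13}.

\subsection{A criterion for instability}

The potential (\ref{V}) can be written as a minimum over two auxiliary
variables,
\begin{equation}\label{var}
\V(x)=\min_{\lambda,\theta}F\, ,\qquad
F=|P+\lambda\nu+\theta J|_x^2+\theta^2\Big(\frac UM-1\Big)-2\theta E\, .
\end{equation}
Indeed, by Eq.~(\ref{Jid}),
$F=|P+\lambda\nu|_x^2-2\theta w+\theta^2u\Delta/M$. The minimum is at
$\theta=Mw/(u\Delta)$, and in terms of this value $\dot t=E+\theta$.

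Let $x_0>x_+$ be a stationary point of $\V$. Let $\lambda_0,\theta_0$ be the
minimizing values there, and put $Y=P+\lambda_0\nu+\theta_0J$. Then
$\V'=\partial_xF=0$ reads
\begin{equation}\label{crit}
\sum_A\alpha_A^2Y_A^2=\theta_0^2\,U'/M\, .
\end{equation}
If $\theta_0=0$, then $Y=0$ and $w=0$, so that $P\cdot d\nu$ and $E$ both
vanish, which we have excluded. Since $\V$ is a quadratic form in $(E,P)$, we
may rescale these to make $\theta_0=1$.

Now insert in $F$ the trial values $\lambda=\lambda_0$ and
$\theta=1+k(x-x_0)$, with $k$ any real number. The resulting function of $x$
lies above $\V$ and touches it at $x_0$. Comparing second derivatives,
\begin{equation}\label{second}
\tfrac12\V''(x_0)\leq\sum_A\alpha_A(\alpha_AY_A-kJ_A)^2
+\frac1M\Big(\frac{U''}{2}+2kU'+k^2U\Big)-k^2\, .
\end{equation}
Take any $\xi\in(0,x_0)$ and let $s=x_0-\xi$. Because
$1/\alpha_A(x_0)=s+1/\alpha_A(\xi)$, the Cauchy-Schwarz inequality gives
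\begin{equation}
\alpha_A(\alpha_AY_A-kJ_A)^2\leq
\frac{\alpha_A^2Y_A^2}{s}+k^2\alpha_A(\xi)J_A^2\, .
\end{equation}
We sum over $A$, using Eq.~(\ref{crit}), Eq.~(\ref{Jid}) at $\xi$, and
$\xi u(\xi)=U(\xi)/f(\xi)$. This yields
\begin{equation}
\frac M2\V''(x_0)\leq N+2kU'+k^2\Big[U-\frac{MU(\xi)}{f(\xi)}\Big]\, ,\qquad
N=\frac{U'}{s}+\frac{U''}{2}>0\, .
\end{equation}
With the choice $k=-N/U'$, and since $\widehat U_{x_0}(\xi)=U-U'^2/N$, this
becomes
\begin{equation}
\frac M2\V''(x_0)\leq\frac{N^2}{U'^2}
\Big[\widehat U_{x_0}(\xi)-\frac{MU(\xi)}{f(\xi)}\Big]\, .
\end{equation}
All the momenta have dropped out of the right side. We conclude that a
stationary point $x_0$ is a non-degenerate maximum of $\V$ whenever
\begin{equation}\label{criterion}
M>f(\xi)\,\frac{\widehat U_{x_0}(\xi)}{U(\xi)}\qquad
\text{for some }\xi\in(0,x_0)\, .
\end{equation}

\section{Bound orbits}\label{sec:bound}

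\subsection{Odd dimensions, and even dimensions with two vanishing rotations}
\label{sec:odd}

For odd $D$, $U$ is a polynomial with real zeros. So is $U'$, whose zeros we
call $-c_k$. Then, as is well known \cite{Singer78},
\begin{equation}
\Sch_U=-\sum_k\frac{1}{(x+c_k)^2}
-\frac12\Big(\sum_k\frac1{x+c_k}\Big)^2\leq0\, .
\end{equation}

For even $D$ let $\sigma=\sum_{j\geq2}\eta_j=T+\frac12-\eta_1$, and take
$x>x_*$ so that $T>0$. From $\eta_j\leq\eta_1\leq1$ we have $C\leq\eta_1Q$, and
hence
\[
4CT-3Q^2\leq4\eta_1QT-3Q^2\leq\tfrac43\eta_1^2T^2\, .
\]
By Eq.~(\ref{TQC}), $\Sch_U\geq0$ thus requires $T\leq2\eta_1/\sqrt3$. It
follows that
\begin{equation}\label{sigma}
\Sch_U\geq0\quad\Longrightarrow\quad
\sigma\leq\frac2{\sqrt3}-\frac12<\frac23\, .
\end{equation}
If $a_2=0$, then $b_2=0$ and $\sigma\geq1$, so that $\Sch_U<0$.

In both cases of (i) we therefore have $\Sch_U\leq0$ for all $x>x_*$. Suppose
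first that $M>M_*$, and choose $\xi\in(x_*,x_+)$, so that $f(\xi)<M$. By
Eq.~(\ref{TK}), $\widehat U_{x_0}(\xi)\leq\widehat U_\xi(\xi)=U(\xi)$ for every
$x_0>x_+$. The criterion (\ref{criterion}) holds, and every stationary point of
$\V$ is a non-degenerate maximum. There is no bound orbit.

The extremal case follows by continuity. If the strict inequality (\ref{well})
held at $M=M_*$, it would hold for slightly larger $M$ with the same $E,\nu,P$,
which we have just ruled out. This proves (i).

\subsection{The critical mass}\label{sec:critical}

From now on $D$ is even and $a_2>0$. Consider first any $U$ with $b_1=0$; the
function $H$ is one of these. Interlacing, applied to $U'/U$, shows that
$U'\propto x^{-1/2}\prod_{k=2}^n(x+c_k)$ with $c_k\geq0$, and that all $c_k>0$
if $b_2>0$. With $\zeta_k=x/(x+c_k)$ and $Z=\sum_k\zeta_k$,
\begin{equation}\label{zeta}
\frac{xU''}{U'}=Z-\frac12\, ,\qquad
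x^2\Sch_U=\frac12-\sum_k\zeta_k^2-\frac12\Big(Z-\frac12\Big)^2 .
\end{equation}
When $Z\leq\frac12$ the last expression is at least
$\frac12-\frac14-\frac18>0$. Thus
\begin{equation}\label{convex}
b_1=0\ \text{ and }\ \Sch_U\leq0\quad\Longrightarrow\quad U''>0\, .
\end{equation}
For $U=H$ each $\zeta_k$ increases strictly from $0$ to $1$. Once
$Z\geq\frac12$, $x^2\Sch_H$ therefore decreases strictly, and its limit is
negative. So $\Sch_H$ has a single zero $x_c$, being positive before it and
negative after it, and $\gamma>0$ for $x\geq x_c$.

Next we show that $x_*<x_c$. This needs proof only for $a_1>0$. At $x_*$,
Eq.~(\ref{fprime}) shows that for $U=H$
\[
T=\tfrac12+\sigma=1-\frac{x_*}{x_*+a_1^2}\in(\tfrac12,1)\, .
\]
As $a_j\geq a_1$, we have $\eta_j\leq1-T$ for $j\geq2$. Hence
$0<Q\leq\frac12+(1-T)(T-\frac12)=T(\frac32-T)$, while $C\geq\frac12$. It follows
that
\begin{equation}
4CT-T^4-3Q^2\geq T\Big[\frac5{16}-4\Big(T-\frac34\Big)^3\Big]\geq\frac T4>0\, .
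\end{equation}
So $\Sch_H(x_*)>0$, which means $x_*<x_c$.

In the rest of this subsection $\beta,\gamma,h$ are evaluated at $x_c$. Let
$\widehat H=\widehat H_{x_c}$ and $\rho_c=\widehat H/H$. The function
$(H')^{-1/2}$ has second derivative $-\frac12\Sch_H(H')^{-1/2}$, so it is
strictly concave on $(0,x_c]$. Its tangent line at $x_c$ is
$(\widehat H')^{-1/2}=H'(x_c)^{-1/2}(\beta-\gamma\xi)$. Comparing the two, and
then integrating down from $x_c$, we obtain
\begin{equation}\label{Hhat}
0<\widehat H'<H'\ \text{ on }(0,x_c)\, ,\qquad
\widehat H>H\ \text{ on }[0,x_c)\, .
\end{equation}
Thus $\rho_c>1$ and $\rho_c'<0$ on $(0,x_c)$, and
$h=\beta\widehat H(0)/H'(x_c)>0$.

In terms of $z=\xi/(\beta-\gamma\xi)$, which increases with $\xi$, we have
\begin{equation}\label{frho}
f(\xi)\rho_c(\xi)=\Big(1+\frac{a_1^2}{\xi}\Big)\widehat H(\xi)
=\frac{H'(x_c)}{\beta^2}\,(h+z)\Big(\beta+\gamma a_1^2+\frac{a_1^2}{z}\Big)\, .
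\end{equation}
Let $a_1>0$. The derivative of $f\rho_c$ equals $f\rho_c'<0$ at $x_*$ and $f'>0$
at $x_c$, so it vanishes at some $\xi_c$ between them. The only stationary point
of the right side of Eq.~(\ref{frho}) in $z>0$ is its strict minimum, whose
value is the $M_c$ of Eq.~(\ref{Mc}). Hence
$M_c=f(\xi_c)\rho_c(\xi_c)>M_*$. If instead $a_1=0$, then $x_*=M_*=0$ and
$f\rho_c$ increases from the value $M_c>0$ at $\xi=0$. In both cases
\begin{equation}\label{Mcinf}
M_c=\inf_{x_*<\xi<x_c}f(\xi)\rho_c(\xi)\, ,\qquad M_*<M_c<f(x_c)\, .
\end{equation}
This proves the inequality in (iii).

\subsection{No bound orbits for $M\geq M_c$}

Let $M>M_c$. By Eq.~(\ref{Mcinf}) we can fix $\xi\in(x_*,x_c)$ with
$f(\xi)\rho_c(\xi)<M$. Then $f(\xi)<M$, so $\xi<x_+$. The criterion
(\ref{criterion}) will hold at every $x_0>x_+$, and in every direction $\nu$,
once we show that
\begin{equation}\label{compare}
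\rho(x,b)\equiv\frac{\widehat U_x(\xi)}{U(\xi)}\leq\rho_c(\xi)
\end{equation}
for all $x\geq\xi$ and all $b=(b_1,\dots,b_n)$ in the box (\ref{box}).

For $x>2a_2^2$ we have $\sigma\geq\eta_2>\frac23$, so $\rho$ decreases with $x$
by Eqs.~(\ref{TK}) and (\ref{sigma}). Hence $\rho$ attains its maximum at some
point $(x,b)$. The maximum is at least $\rho_c(\xi)>1$, whereas $\rho=1$ at
$x=\xi$. So $x>\xi$, and Eq.~(\ref{TK}) forces $\Sch_U(x)=0$.

We now vary $b$ at this point. With $\tau=1-\xi/x\in(0,1)$,
Eqs.~(\ref{Ufact}), (\ref{TQC}) and (\ref{Mob}) give
\begin{equation}
\rho=\frac{\sqrt{1-\tau}}{\prod_j(1-\tau\eta_j)}\,\frac{B_-}{B_+}\, ,\qquad
B_\pm=2T-\tau Q\pm\tau T^2\, .
\end{equation}
Here $B_+>0$ by Eq.~(\ref{Upos}), and then $B_->0$ because $\rho>0$. Using
$\partial B_\pm/\partial\eta_j=2(1-\tau\eta_j)\pm2\tau T$ we find
\begin{equation}\label{drho}
\frac{\partial\ln\rho}{\partial\eta_j}
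=\frac{\tau^3\,[(2\eta_jT-Q)^2-T^4]}{(1-\tau\eta_j)B_+B_-}
=\frac{\tau^3\,\kappa_j(\kappa_j-2T^2)}{(1-\tau\eta_j)B_+B_-}\, ,
\end{equation}
where $\kappa_j=(T-\eta_j)^2+Q-\eta_j^2$.

Take first $j=1$. Since $\Sch_U=0$, Eq.~(\ref{sigma}) gives
$0<\sigma<\frac23$, and so
\begin{equation}
\kappa_1=\Big(\sigma-\frac12\Big)^2+\sum_{j\geq2}\eta_j^2-\frac12
\leq2\sigma^2-\sigma-\frac14<0\, .
\end{equation}
Thus $\partial\rho/\partial\eta_1>0$, that is $\partial\rho/\partial b_1<0$. At
a maximum $b_1$ must therefore take its least value, $b_1=0$.

Now take $j\geq2$. As $\eta_1=1$, we have $Q-\eta_j^2\geq\frac12$ and hence
$\kappa_j>0$. Eq.~(\ref{convex}) gives $T^2-Q>0$, so that
$2T^2-\kappa_j=T^2-Q+2\eta_jT>0$. Thus $\partial\rho/\partial b_j>0$, and $b_j$
must take its greatest value, $b_j=a_j^2$.

At the maximum we therefore have $U=H$, and $\Sch_H(x)=0$ gives $x=x_c$. This
proves Eq.~(\ref{compare}). Every stationary point of $\V$ is then a
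non-degenerate maximum, and there is no bound orbit. The case $M=M_c$ follows by
the continuity argument that closes Sec.~\ref{sec:odd}.

\subsection{Stable circular orbits for $M<M_c$}

The plane $\mu_1=1$ is the fixed set of the isometry $\nu_A\to-\nu_A$
($A\geq3$), so it is totally geodesic. Write $a=a_1$ and $\alpha=1/(x+a^2)$, and
let $e$ be the unit vector in the $\phi_1$ direction. On this plane $U=H$,
$u=\alpha$ and $J=ae$. Given $x_0>x_+$, take $P=Le$ with
\begin{equation}\label{circ}
L=\omega(x_0+a^2)-a\, ,\qquad E=a\omega+\frac{H(x_0)}{M}-1\, ,\qquad
\omega=\sqrt{\frac{H'(x_0)}{M}}\, .
\end{equation}
The minimum in Eq.~(\ref{var}) at $x_0$ is then at $\lambda_0=0$, $\theta_0=1$.
We have $\alpha Y=\omega e$, so Eq.~(\ref{crit}) holds. With $p_x=0$ and
$m^2\equiv E^2-\V(x_0)$ these data describe a circular geodesic with
$\dot\phi_1=\omega$ and $\dot t=a\omega+H/M>0$. The sign of $m^2$ is checked
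below.

\emph{Radial stability.} Here $\lambda=0$ is the minimizing value for all $x$.
Hence Eq.~(\ref{second}) becomes an equality when its right side is minimized
over $k$:
\[
\tfrac12\V''=\min_k\Big[\omega^2(\alpha+\gamma)+2k\omega(\omega-a\alpha)
+k^2\,\frac{\alpha\Delta}{M}\Big]\, .
\]
Carrying out the minimization, with $\alpha\Delta/M=\omega^2H/H'-x\alpha$, gives
\begin{equation}\label{Sigma}
\V''(x_0)=\frac{2M\omega^4}{\beta\Delta}\,\Sigma(x_0)\, ,\qquad
\Sigma=h(\beta+\gamma a^2)-\Big(\frac\beta\omega-a\Big)^2 .
\end{equation}
Note that $\beta>0$ by Eq.~(\ref{Upos}).

Let $M<M_c$. By Eq.~(\ref{Mcinf}), $x_c$ lies outside the horizon. At $x_0=x_c$,
Eq.~(\ref{Mc}) shows that $M<M_c$ is the same as
\[
\beta/\omega-a<\sqrt{h(\beta+\gamma a^2)}\, .
\]
We also have $\beta/\omega>a$, which is equivalent to $M>a^2\widehat H'(0)$.
This is trivial for $a=0$. For $a>0$ we use that $\widehat H'$ is increasing,
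together with Eq.~(\ref{Hhat}), $H=xf/(x+a^2)$ and $f'(x_*)=0$:
\begin{equation}
a^2\widehat H'(0)<a^2\widehat H'(x_*)<a^2H'(x_*)
=\frac{a^4M_*}{(x_*+a^2)^2}<M\, .
\end{equation}
Therefore $\Sigma(x_c)>0$.

At large $x$, $H\sim x^q$ with $q=n-\frac12>1$. Then $h/x\to(1-q)/(2q)<0$, and
$\Sigma$ is negative. So $\Sigma$ has a first zero $x_{\rm out}$ beyond $x_c$,
and the orbits with $x_c\leq x_0<x_{\rm out}$ are radially stable.

\emph{The orbits are timelike.} Put $\psi=M/H$ and $K=m^2x+(aE-L)^2$. On the
plane, Eq.~(\ref{V}) gives
\begin{equation}\label{planar}
\frac\Delta H(\varepsilon-\V)=\varepsilon(x+a^2)-L^2+\psi K
=\frac1x\Big[(x+a^2)^2w^2-\frac{\Delta}{H}K\Big]\, .
\end{equation}
This has a double zero at $x_0$. There $w\neq0$, because $\theta_0=1$, so the
last form shows that $K>0$. Differentiating the middle form once and twice at
$x_0$ gives
\begin{equation}\label{planar2}
\varepsilon=-\psi'K-m^2\psi\, ,\qquad
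\psi''K+2m^2\psi'=-\frac\Delta H\,\V''\, .
\end{equation}
Now $\psi'=-\psi T/x<0$ and $\psi''=\psi(T^2+Q)/x^2>0$. Hence $\V''\geq0$
implies $m^2>0$. The radially stable orbits are thus timelike and bound.

\emph{Stability in all directions.} At $x_{\rm out}$ we have $\V''=0$, and
Eq.~(\ref{planar2}) gives $\varepsilon=\gamma\psi K>0$. We can therefore choose
$x_0$ slightly below $x_{\rm out}$ so that both $\V''(x_0)>0$ and
$\V(x_0)=\varepsilon>0$. Since $|P+\lambda\nu|_x^2\geq\alpha L_1^2/\mu_1^2$,
every geodesic near the plane obeys
\begin{equation}
W(x,\nu)\equiv\frac{\alpha L_1^2}{\mu_1^2}-\frac{Mw^2}{u\Delta}
\leq\varepsilon\, ,
\end{equation}
and $W$ depends on the momenta only through the constants $E$ and $L_i$. For the
constants of our circular orbit, its expansion in the transverse coordinates
$\nu_\perp=(\nu_A)_{A\geq3}$ is
\begin{equation}
W=\V(x)+\sum_{A\geq3}
\Big[\V(x)+\frac{Mw^2\alpha_A}{\alpha^2\Delta}\Big]\nu_A^2+O(|\nu_\perp|^4)\, .
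\end{equation}
So $W$ has a non-degenerate minimum in $(x,\nu_\perp)$ at the orbit, with value
$\varepsilon$. Because $W$ and $\varepsilon$ depend continuously on the
constants of motion, all geodesics with sufficiently close initial data stay
forever in any prescribed neighbourhood of the circle. This completes the proof
of (ii), and with it that of (iii).

\subsection{Bound photon orbits}

For (iv) we make precise the mechanism proposed in Ref.~\cite{Igata15}, by which
momentum along a rapidly rotating plane acts as a rest mass. The Kerr metric is
Eq.~(\ref{metric}) with $D=4$. Take it with mass parameter $M_0>2a$, where
$a=a_1$. It has bound non-circular equatorial orbits \cite{BPT72}; pick one,
with constants $E,L,m_0$. The function
\begin{equation}\label{kerr}
E^2-m_0^2-\alpha L^2+\frac{(E-a\alpha L)^2}{\sqrt x/M_0-x\alpha}
\end{equation}
then has the signs $-,+,-$ at three points $x_1<x_0<x_2$ outside the Kerr
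horizon.

In $D$ dimensions take $\mu_1=1$, the same $E$, and $P=Le+m_0a_n\tilde e$, where
$\tilde e$ is a unit vector in the $n$th plane. For $m=0$, Eq.~(\ref{V}) gives
\begin{equation}\label{null}
\varepsilon-\V=E^2-\frac{m_0^2a_n^2}{x+a_n^2}-\alpha L^2
+\frac{(E-a\alpha L)^2}{H/M-x\alpha}\, .
\end{equation}
With $M=M_0a_2^2\cdots a_n^2$, both $H/M$ and $f/M$ equal their Kerr values
multiplied by $\prod_{j\geq2}(1+x/a_j^2)$. This factor exceeds $1$ and tends to
$1$ as $a_2\to\infty$. So for large $a_2$ there is a horizon, it lies below
$x_1$, and the expression (\ref{null}) has the same signs as (\ref{kerr}) at
$x_1,x_0,x_2$. Solving Eq.~(\ref{shell}) for $p_x$ at $x_0$ gives a bound null
geodesic. This proves (iv).

\section{Discussion}\label{sec:discussion}

Let us first compare the formulae with known cases. For the Kerr metric, $H=r$
and Eq.~(\ref{Sigma}) gives
$\Sigma=\frac38(r^2-3Mr+4a\sqrt{2Mr}-3a^2)$. Since $M$ is twice the mass, this
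is the familiar stability condition for prograde orbits \cite{BPT72}.

In six dimensions $\Sch_H=0$ reduces to $15x^2-10a_2^2x-a_2^4=0$. The quantities
entering Eq.~(\ref{Mc}) are then
\begin{align}
x_c&=\frac{5+2\sqrt{10}}{15}\,a_2^2\, ,&
\beta&=\frac{10+\sqrt{10}}{12}\, ,\nonumber\\
h&=\frac{8-\sqrt{10}}{27}\,x_c\, ,&
H'&=\frac{5+\sqrt{10}}{5}\,\frac{a_2^2}{\sqrt{x_c}}\, ,
\end{align}
and $\gamma=(\beta-1)/x_c$. For $a_1=0$ we get $M_c=\frac4{15}a_2^2\sqrt{x_c}$,
so bound orbits exist exactly when
\begin{equation}
\frac{a_2^3}{M}>\frac{15}{4}\sqrt{2\sqrt{10}-5}\, .
\end{equation}
This is the value that Igata \cite{Igata15} derived for orbits on the axis. By
(ii) it is the threshold for all timelike and null geodesics taken together.

For equal rotations $a_1=a_2=a$ in six dimensions the same formula gives
$M_c\simeq3.092\,a^3$, while $M_*=16a^3/(3\sqrt3)\simeq3.079\,a^3$. In this
narrow window there are SCOs, although $a/M^{1/3}<0.69$ and the geometry is far
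from the black brane limit. Bound orbits therefore do not require a pancaked
horizon. Nor do they require a negative binding potential: the orbits near
$x_{\rm out}$ have $E>m$. A potential that stays above its asymptotic value can
still have a well.

These results fix the range of the conclusion of Refs.~\cite{DS1,DS2} that no
disk of freely orbiting matter can surround a higher dimensional rotating black
hole. It is true in all odd dimensions, for any rotations and any orientation of
the orbits. It is true in even dimensions with at most $n-2$ non-zero rotations,
and in particular for a single rotation in every $D\geq5$ other than six. In the
remaining cases it fails precisely when $M<M_c$. Since $M_c$ is homogeneous of
degree $D-3$ in the $a_i$, a hole with given ratios of its rotation parameters
acquires SCOs only beyond a definite spin. Such a disk could feed a hole that
already rotates fast, but could not begin to spin up a static one.

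The proof gives somewhat more than the absence of wells. For $M>M_*$ in case
(i), and for $M>M_c$ in case (ii), $\V$ has at most one stationary point, and
every orbit of constant $r$ has $\R''=-U\V''>0$. All spherical orbits, those of
photons included, are then exponentially unstable in the radial direction.

We have considered only geodesics on a fixed background, and draw no conclusion
about gravitational collapse or about matter supported by pressure. Rapidly
rotating Myers-Perry holes can themselves be unstable
\cite{Emparan03,Shibata10}, and we have not determined whether any of those with
$M<M_c$ are dynamically stable. For photons alone, $M<M_c$ is necessary for
bound orbits and (iv) is sufficient; the exact threshold between the two remains
open.

\end{document}
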